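\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\title{Anisotropic points and stable rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nicaise and Ottem that, in characteristic zero, neither a very general quartic fivefold nor a very general intersection of a quadric and a cubic in $\PP^6$ is stably rational. Both statements are deduced from one explicit quartic equation and two classical facts about quadratic forms.
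\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A variety is \emph{stably rational} if it becomes rational after multiplication by a projective space. Most of what is known about the failure of this property for Fano hypersurfaces comes from degeneration arguments, beginning with work of Voisin \cite{Voisin}. Very general quartic threefolds were treated in this way by Colliot-Th\'el\`ene and Pirutka \cite{CTP}, quartic fourfolds by Totaro \cite{Totaro}, and hypersurfaces of dimension $n\geq 3$ and degree at least $\log_2n+2$ by Schreieder \cite{Sch}.

Nicaise and Ottem \cite[Corollary 5.2 and Theorem 7.1]{NO} settled two cases that lay beyond these results. Our purpose is to give an elementary proof of their theorem. Over an algebraically closed field of characteristic zero, we show the following.
\begin{itemize}
\item A very general hypersurface of degree $d\geq4$ and dimension $2\leq n\leq5$ is not stably rational. This includes the quartic fivefold (Theorem \ref{theo:quartic}).
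\item A very general complete intersection of multidegree $(2,3)$ in $\PP^6$ is not stably rational (Theorem \ref{theo:23}).
\end{itemize}

The proofs in \cite{NO} use the motivic volume of \cite{NS}, and hence weak factorization. They also take as input the stable irrationality of other varieties, such as quartic double fourfolds \cite{HPTdouble}. Later proofs use algebraic cycles and rule out a decomposition of the diagonal: see \cite{PS,LS} for the fivefold, \cite{Skauli} for the complete intersection, and \cite{FL,LZ} for further developments. More recently, Ottem \cite{Ottem} treated quartic sixfolds, Hotchkiss \cite{Hotchkiss} treated degrees $d\geq5$ in all dimensions, and B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ} treated quartics in all dimensions. These three papers rely on Schreieder's specialization method, which combines Chow groups, resolutions or alterations, and a vanishing theorem for unramified cohomology.

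Our proof needs none of these tools and no earlier irrationality result. It is based on the affine quartic fivefold
\begin{equation}\label{eq:intro}
\lambda^2(z^2+u+v+uv)^2+uy_1^2+vy_2^2+uvy_3^2=uvz,
\end{equation}
where $\lambda$ is a transcendental constant. Call a solution in a field $L$ \emph{anisotropic} if the quadratic form $\langle1,u,v,uv\rangle$ has no non-trivial zero over $L$. Comparing the absolute values of the two sides of \eqref{eq:intro} shows that anisotropic solutions have no poles. It follows that a rational curve that starts at an anisotropic point also ends at one. If a deformation of \eqref{eq:intro} were stably rational, a chain of rational curves would join an anisotropic point to a point defined over the algebraically closed ground field, where every form of rank four is isotropic.

Many of the ingredients have appeared before. Equation \eqref{eq:intro} is modelled on the example of Hassett, Pirutka and Tschinkel \cite{HPT} and on its generalizations by Schreieder \cite{Sch,SchTorsion}, to whom the use of the parameter $\lambda$ is due. Lemma \ref{lemm:max} is standard, and is applied to obtain similar estimates in \cite{Hotchkiss,BBPZ}, which are the works closest to ours. The invariance of Brauer classes under $R$-equivalence goes back to Manin \cite{Manin}, and the specialization of $R$-equivalence to Madore and Koll\'ar (see \cite{Kollar}). It is also known that $R$-equivalence can replace zero-cycles in the specialization method; see \cite[Chapter 12]{CTS}. The advantage of working with open or affine degenerations was shown in \cite{LS,LZ}.

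We add two things. The first is the quartic \eqref{eq:intro}, which we have not seen in the literature. It carries a quaternion obstruction itself, so that no reducible or weighted degeneration is needed to reach dimension five. The second is the criterion in Theorem \ref{theo:obstruction}, in which a single estimate replaces all analysis of the singularities and of the hyperplane at infinity.

Section \ref{sec:spec} establishes this criterion, and Sections \ref{sec:quartic} and \ref{sec:ci} apply it to prove the two statements above. Section \ref{sec:higher} is a supplement. It recovers the stable irrationality result of \cite{Hotchkiss,BBPZ} in characteristic zero, and with it the conclusions of the conditional Theorems 5.1 and 5.3 of \cite{NO}. We do not revisit the tropical formula of \cite{NO} or its other applications.

\medskip

\noindent\textbf{Notations.} All fields have characteristic zero, and $k$ is algebraically closed. We call a complete intersection over $k$ \emph{very general} if it has equations whose coefficients are algebraically independent over $\Q$. This condition removes countably many hypersurfaces from the space of equations, so our statements imply those with the usual meaning of the term.

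For a field $L$, we write $L\{t\}=\bigcup_{e>0}L\lau{t^{1/e}}$ for the field of Puiseux series. It is algebraically closed when $L$ is, and its valuation ring is henselian with residue field $L$. We fix the algebraically closed fields
\[
\kappa=\C\{\lambda\},\qquad K=\kappa\{t\},
\]
and we let $R$ be the $t$-adic valuation ring of $K$.

\section{Specialization of anisotropic points}\label{sec:spec}

\subsection{Quadratic forms and the theorems of Pfister \& Milnor}

We write $\langle c_1,\dots,c_s\rangle$ for the form $\sum c_iy_i^2$. It is \emph{anisotropic} if it has no non-trivial zero, which forces all the $c_i$ to be non-zero. An anisotropic form over $L$ remains anisotropic over $L\lau{t}$ and $L\{t\}$, as one sees by taking the lowest order term of a zero.

For $m\geq1$, the \emph{Pfister form} $\Pf{u_1,\dots,u_m}$ is the diagonal form whose coefficients are the $2^m$ squarefree monomials in $u_1,\dots,u_m$. Until Section \ref{sec:higher}, only $\Pf{u,v}=\langle1,u,v,uv\rangle$ is needed. We use the following two results.

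\begin{theo}[Pfister; {\cite[Theorem X.1.7]{Lam}}]\label{theo:pfister}
A Pfister form with non-zero coefficients is either anisotropic or hyperbolic.
\end{theo}

\begin{theo}[Milnor; {\cite[Theorem IX.3.1]{Lam}}]\label{theo:milnor}
Let $q$ be a non-degenerate quadratic form over $L(T)$. Suppose that, over the completion of $L(T)$ at each closed point of $\A^1_L$, the form $q$ is hyperbolic or is diagonal with unit coefficients. Then $q$ is Witt equivalent to a form defined over $L$.
\end{theo}

Indeed, the hypothesis makes all second residues of $q$ vanish, and Milnor's exact sequence identifies the common kernel of these residues with the Witt group of $L$.

\begin{exam}\label{exam:generic}
If $a_1,\dots,a_m$ are indeterminates, then $\Pf{a_1,\dots,a_m}$ is anisotropic over $\C(a_1,\dots,a_m)$. To see this, evaluate the form on a non-zero vector of polynomials. The leading monomials of the non-zero summands have distinct exponents modulo $2$, so they cannot cancel. The form is therefore also anisotropic over $\C(a_1,\dots,a_m)\{\lambda\}$, which is an extension of $\kappa$.
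\end{exam}

\begin{lemm}\label{lemm:max}
Let $E$ be a complete discretely valued field of residue characteristic zero. If $\langle c_1,\dots,c_s\rangle$ is anisotropic over $E$, then for all $y_1,\dots,y_s\in E$ we have
\[
\Big|\sum_i c_iy_i^2\Big|=\max_i|c_iy_i^2|.
\]
\end{lemm}

\begin{proof}
Let $S$ be the sum, and suppose that $|S|<|c_1y_1^2|$, say. By Hensel's lemma, $1-S/(c_1y_1^2)=\varepsilon^2$ for some $\varepsilon\in E^\times$. Then $(\varepsilon y_1,y_2,\dots,y_s)$ is a non-trivial zero of the form.
\end{proof}

\subsection{Anisotropic points on rational curves}

Let $N>r$, and let $U\subset\A^N_\kappa$ be the closed subscheme defined by polynomials $f_1,\dots,f_r$. We single out $m\geq1$ of the coordinates and call them $u_1,\dots,u_m$.

\begin{defi}
Let $L$ be an extension of $\kappa$. A point $x\in U(L)$ is \emph{anisotropic} if the form $q_x=\Pf{u_1(x),\dots,u_m(x)}$ is anisotropic over $L$.
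\end{defi}

A point with coordinates in $\kappa$ is never anisotropic, because $\kappa$ is algebraically closed. We consider a boundedness condition and a smoothness condition on $(f_1,\dots,f_r)$.
\begin{itemize}
\item[(B)] If $E\supset\kappa$ is complete for a discrete valuation that is trivial on $\kappa$, and $x\in U(E)$ is anisotropic, then all coordinates of $x$ are integral and the $u_i(x)$ are units.
\item[(S)] Over some extension of $\kappa$, there is an anisotropic point of $U$ at which the Jacobian matrix of $(f_1,\dots,f_r)$ has rank $r$.
\end{itemize}
We embed $\A^N$ in $\PP^N$ in the usual way, so that a point of $\A^N(L(T))$ defines a morphism $\PP^1_L\to\PP^N_L$.

\begin{lemm}\label{lemm:curve}
Assume \textup{(B)}. Let $L$ be an extension of $\kappa$ and let $x\in U(L(T))$. If $x(0)$ is an anisotropic point of $U(L)$, then so is $x(\infty)$.
\end{lemm}

\begin{proof}
The functions $u_i(x)$ are regular and non-zero at $T=0$, so they differ from their values at $0$ by square factors in $L\lau{T}$. Over this field we thus have $q_x\cong q_{x(0)}$. In particular, $q_x$ is non-degenerate and is not hyperbolic over $L(T)$.

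Over the completion at any closed point of $\A^1_L$, Theorem \ref{theo:pfister} shows that $q_x$ is hyperbolic or anisotropic, and in the second case its coefficients are units by (B). By Theorem \ref{theo:milnor}, $q_x$ is Witt equivalent to a form $q_0$ over $L$. We may take $q_0$ anisotropic, and it has positive rank because $q_x$ is not hyperbolic.

Now let $E=L\lau{1/T}$. Since $q_0$ is anisotropic over $E$, the form $q_x$ is not hyperbolic over $E$, and hence is anisotropic over $E$. By (B), the point $x(\infty)$ lies in $U(L)$ and the $u_i$ do not vanish there. As in the first paragraph, $q_x\cong q_{x(\infty)}$ over $E$. Therefore $q_{x(\infty)}$ is anisotropic.
\end{proof}

Next, let $F_1,\dots,F_r$ be polynomials over $R$ that reduce to $f_1,\dots,f_r$, and let $V\subset\A^N_K$ be the closed subscheme they define. We allow $\deg F_i>\deg f_i$.

For a non-zero vector $a\in L\{t\}^{N+1}$, let $\ord(a)$ be the least exponent of $t$ occurring in $a$, and let $\ini(a)\in L^{N+1}$ be the coefficient of $t^{\ord(a)}$. The \emph{reduction} of the point $[a]\in\PP^N(L\{t\})$ is the point $[\ini(a)]\in\PP^N(L)$.

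\begin{lemm}\label{lemm:newton}
Assume \textup{(B)}. Let $L$ be an extension of $\kappa$ and let $\gamma\in V(L\{t\}(T))$. If the reduction of $\gamma(0)$ is an anisotropic point of $U(L)$, then so is the reduction of $\gamma(\infty)$.
\end{lemm}

\begin{proof}
Write $\gamma=[a(T)]$, where $a(T)=\sum_{l=0}^ea_lT^l$ with $a_l\in L\{t\}^{N+1}$ and $a_0,a_e\neq0$. Then $\gamma(0)=[a_0]$ and $\gamma(\infty)=[a_e]$. Consider the Newton polygon of $a(T)$, that is, the lower convex hull of the points $(l,\ord(a_l))$ with $a_l\neq0$. It runs from $l=0$ to $l=e$. Let $j<j'$ be the abscissae of two consecutive vertices, and suppose that $[\ini(a_j)]$ is an anisotropic point of $U(L)$. By induction, it is enough to prove the same for $[\ini(a_{j'})]$.

Let $l\mapsto\mu-\rho l$ be the affine function whose graph contains this edge; here $\mu,\rho\in\Q$. The polynomial $t^{-\mu}a(t^\rho T)$ has integral coefficients, and it reduces to
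\[
b(T)=\ini(a_j)T^j+\dots+\ini(a_{j'})T^{j'}.
\]
The morphism $[b]\colon\PP^1_L\to\PP^N_L$ sends $0$ to $[\ini(a_j)]$ and $\infty$ to $[\ini(a_{j'})]$. In particular, its image meets $\A^N_L$. The homogenizations of the $F_i$ vanish on $t^{-\mu}a(t^\rho T)$, and reducing these identities shows that $[b]\in U(L(T))$. We conclude by Lemma \ref{lemm:curve}.
\end{proof}

\subsection{The obstruction to stable rationality}

\begin{theo}\label{theo:obstruction}
Assume \textup{(B)} and \textup{(S)}. If $V$ is integral, then it is not stably rational.
\end{theo}

\begin{proof}
Suppose that a dense open subset $\Omega$ of $V\times_K\A^\ell_K$ is isomorphic to an open subset of an affine space. Its image $W$ in $V$ is open and dense. Let $P\in U(L)$ be a point as in (S).

We first lift $P$ to $W$. Choose $r$ variables whose Jacobian minor is non-zero at $P$. By Hensel's lemma, every lift of the other $N-r$ coordinates of $P$ to the valuation ring of $L\{t\}$ extends to a point $\widetilde P\in V(L\{t\})$ with reduction $P$. The Jacobian matrix of the $F_i$ has rank $r$ at such a point, so $\dim V=N-r$. The possible lifts of these $N-r$ coordinates are Zariski dense in $\A^{N-r}_{L\{t\}}$, whereas $V\setminus W$ has dimension less than $N-r$. We can therefore choose $\widetilde P$ in $W(L\{t\})$.

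Take any $Q\in W(K)$. The fibers of $\Omega\to W$ are non-empty open subsets of affine spaces, so $\widetilde P$ and $Q$ lift to $\Omega(L\{t\})$. Join these lifts by a line and project to $V$. This gives $\gamma\in V(L\{t\}(T))$ with $\gamma(0)=\widetilde P$ and $\gamma(\infty)=Q$. By Lemma \ref{lemm:newton}, the reduction of $Q$ is an anisotropic point of $U(L)$. This is impossible, because it has coordinates in $\kappa$.
\end{proof}

\begin{coro}\label{coro:general}
Assume \textup{(B)} and \textup{(S)}, and let $d_1,\dots,d_r$ be positive integers with $d_i\geq\deg f_i$. Then a very general complete intersection $X\subset\PP^N_k$ of multidegree $(d_1,\dots,d_r)$ is not stably rational.
\end{coro}

\begin{proof}
Let $K_0\subset K$ be the field generated over $\Q$ by $t$ and the coefficients of the $f_i$. Choose complex polynomials $G_i$ of degree $d_i$ whose coefficients, taken all together, are algebraically independent over $K_0$. The coefficients of the polynomials $F_i=f_i+tG_i$ are then algebraically independent over $\Q$. By Bertini's theorem, their homogenizations define an integral complete intersection $X'\subset\PP^N_K$, and $V$ is a dense open subset of $X'$. By Theorem \ref{theo:obstruction}, $X'$ is not stably rational.

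If $X$ were stably rational, it would be so over a finitely generated subfield $k_1$ of $k$ containing the coefficients of its equations. As $K$ is algebraically closed and has infinite transcendence degree over $\Q$, there is an embedding $k_1\to K$ that sends these coefficients to those of the $F_i$. Base change along this embedding would make $X'$ stably rational.
\end{proof}

\section{Quartic fivefolds}\label{sec:quartic}

We apply the criterion with the form $\Pf{u,v}$ to the quartic
\[
f=\lambda^2g^2+uy_1^2+vy_2^2+uvy_3^2-uvz,\qquad\text{where } g=z^2+u+v+uv,
\]
in $\kappa[u,v,z,y_1,y_2,y_3]$.

\begin{prop}\label{prop:quartic}
The polynomial $f$ satisfies \textup{(B)}. It has an anisotropic zero $P$ at which $z=1$, $y_1=y_2=0$ and $\partial f/\partial y_3\neq0$, so it also satisfies \textup{(S)}.
\end{prop}

\begin{proof}
Consider an anisotropic zero of $f$ over a field $E$ as in (B). With $q=\langle1,u,v,uv\rangle$, we have
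\[
g=q(z,1,1,1),\qquad uvz=q(\lambda g,y_1,y_2,y_3).
\]
Let $M=\max\{|z|^2,|u|,|v|,|uv|\}$, which is positive. Since $|\lambda|=1$, Lemma \ref{lemm:max} applied to these two equations gives $|g|=M$ and
\begin{equation}\label{eq:max}
|uvz|=\max\{M^2,\,|uy_1^2|,\,|vy_2^2|,\,|uvy_3^2|\}.
\end{equation}
Consequently
\[
M^4\leq|uvz|^2=|z|^2\cdot|u|\cdot|v|\cdot|uv|.
\]
Each of the four factors on the right is at most $M$, so all four are equal to $M$. This forces $|u|=|v|=|z|=1$, and then \eqref{eq:max} gives $|y_i|\leq1$. Thus (B) holds.

Let $a,b$ be indeterminates and let $L=\C(a,b)\{\lambda\}$. Define $P$ by $u=a$, $v=b$, $z=1$, $y_1=y_2=0$ and
\[
y_3=\Big(1-\lambda^2\,\frac{(1+a+b+ab)^2}{ab}\Big)^{1/2}\in\C(a,b)[[\lambda]].
\]
Then $f(P)=0$, and $\partial f/\partial y_3=2aby_3$ is non-zero at $P$. The point $P$ is anisotropic over $L$ by Example \ref{exam:generic}.
\end{proof}

\begin{theo}\label{theo:quartic}
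Let $d\geq4$ and $2\leq n\leq5$. Then a very general hypersurface of degree $d$ in $\PP^{n+1}_k$ is not stably rational.
\end{theo}

\begin{proof}
For $n=5$, combine Proposition \ref{prop:quartic} with Corollary \ref{coro:general}. For $n=4,3,2$, successively substitute $z=1$, $y_1=0$ and $y_2=0$ in $f$. Condition (B) passes to these sections, and the point $P$ still gives (S).
\end{proof}

\section{Intersections of a quadric and a cubic}\label{sec:ci}

The section $z=1$ of our quartic becomes a cubic once the product $uv$ is treated as a new variable. Substitutions of this kind are used in \cite{Skauli,LZ,Ottem}.

\begin{theo}\label{theo:23}
A very general complete intersection of multidegree $(2,3)$ in $\PP^6_k$ is not stably rational.
\end{theo}

\begin{proof}
In $\kappa[u,v,w,y_1,y_2,y_3]$, consider the quadric and the cubic
\[
f_1=w-uv,\qquad f_2=\lambda^2(1+u+v+w)^2+uy_1^2+vy_2^2+wy_3^2-w.
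\]
Their common zeros are the zeros of $f$ with $z=1$, together with the coordinate $w=uv$. Hence (B) follows from Proposition \ref{prop:quartic}. At the anisotropic point corresponding to $P$, the Jacobian minor with respect to $(w,y_3)$ equals $2wy_3\neq0$, so (S) holds. Now apply Corollary \ref{coro:general}.
\end{proof}

\section{Hypersurfaces of higher dimension}\label{sec:higher}

The preceding proofs do not depend on this section. To pass to arbitrary dimension we borrow the main idea of \cite{BBPZ}: monomials of high degree are represented by new variables, and the relations among these variables are imposed by weighted products of quadrics. We use a short list of binomials where \cite{BBPZ} uses a Segre embedding.

\begin{theo}[\cite{Ottem,Hotchkiss,BBPZ}]
Let $d\geq4$ and $n\geq6$. Then a very general hypersurface of degree $d$ in $\PP^{n+1}_k$ is not stably rational.
\end{theo}

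\begin{proof}
Let $m\geq3$, and take variables $u_1,\dots,u_m$, $x_1,\dots,x_{m-1}$, $p_3,\dots,p_m$. Put $u_0=u_{m+1}=1$, $x_0=u_1$, $x_m=u_m$ and $p_2=x_1$, and define
\[
A_i=x_i-u_iu_{i+1}\quad(0\leq i\leq m),\qquad B_i=p_i-p_{i-1}u_i\quad(3\leq i\leq m).
\]
Note that $A_0=A_m=0$. The products
\begin{align*}
&A_i\,(u_{i-1}A_i-u_{i+1}A_{i-1})&&(1\leq i\leq m-1),\\
&(u_{i-1}B_i-p_{i-1}A_{i-1})(u_{i+1}B_i-p_{i-1}A_i)&&(3\leq i\leq m)
\end{align*}
have degree at most four, because the cubic terms cancel inside each bracket. Let $s=2m-3$ and call these products $H_1,\dots,H_s$, in the order listed. Similarly, write $D_1,\dots,D_s$ for $A_1,\dots,A_{m-1},B_3,\dots,B_m$. Then
\begin{equation}\label{eq:cong}
H_j\equiv c_jD_j^2\mod(D_1,\dots,D_{j-1}),
\end{equation}
where $c_j=u_{i-1}$ if $D_j=A_i$, and $c_j=u_{i-1}u_{i+1}$ if $D_j=B_i$. Set $\omega_j=3^{s-j}$, take three more variables $y_0,y_{s+1},y_{s+2}$, and consider the following quartic over $K$ in $3m$ variables:
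\begin{align*}
F={}&\lambda^2u_m(1+u_1+\dots+u_m+p_m)^2+u_mp_m(y_0^2-1)\\
&+\sum_{j=1}^st^{-2\omega_j}H_j+u_1u_my_{s+1}^2+p_my_{s+2}^2.
\end{align*}

We replace the variables $x_i$ and $p_i$ by $y_j=t^{-\omega_j}D_j$ for $1\leq j\leq s$. This is a triangular automorphism of $\A^{3m}_K$. The old variables are polynomials over $R$ in the new ones, and $p_m$ reduces to $\pi=u_1\cdots u_m$. Since $\omega_l>2\omega_j$ for $l<j$, the congruence \eqref{eq:cong} shows that $t^{-2\omega_j}H_j$ becomes a polynomial over $R$ with reduction $c_jy_j^2$. In the new variables, $F$ therefore has coefficients in $R$ and reduces to
\[
\overline F=u_m(\lambda h)^2+u_m\pi y_0^2+\sum_{j=1}^{s+2}c_jy_j^2-u_m\pi,
\]
where $h=1+u_1+\dots+u_m+\pi$, $c_{s+1}=u_1u_m$ and $c_{s+2}=\pi$.

We check (B) and (S) for $\overline F$ and the form $\Pf{u_1,\dots,u_m}$. Up to square factors and order, the coefficients $u_m,u_m\pi,c_1,\dots,c_{s+2}$ are
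\[
1,\quad u_1,\dots,u_m,\quad u_{i-1}u_{i+1}\ (3\leq i<m),\quad u_1u_m,\quad u_1\cdots u_{m-1},\quad\pi.
\]
These are distinct squarefree monomials, and so are the terms of $h$. At an anisotropic zero over a field $E$ as in (B), Lemma \ref{lemm:max} thus gives
\[
|h|=\max\{1,|u_1|,\dots,|u_m|,|\pi|\}\qquad\text{and}\qquad|h|^2\leq|\pi|.
\]
Hence $|h|=|\pi|=1$ and all the $u_i$ are units. The same lemma then gives $|y_j|\leq1$ for all $j$, which proves (B). For (S), we work over the field $\C(a_1,\dots,a_m)\{\lambda\}$ of Example \ref{exam:generic} and take $u_i=a_i$, $y_0=(1-\lambda^2h^2/\pi)^{1/2}$ and $y_j=0$ for $j>0$. At this point $\partial\overline F/\partial y_0\neq0$.

Finally, let $G$ be a complex polynomial of degree $d$ in the old variables, with coefficients algebraically independent over $\Q(\lambda,t)$. In the old variables, $F+tG$ defines an affine chart of a very general hypersurface of degree $d$ over $K$. In the new variables it has coefficients in $R$ and reduces to $\overline F$, so this hypersurface is not stably rational by Theorem \ref{theo:obstruction}. The last paragraph of the proof of Corollary \ref{coro:general} transfers the result to $k$. This settles the case $n=3m-1$. Omitting one or both of $y_{s+1},y_{s+2}$ settles $n=3m-2$ and $n=3m-3$, and every $n\geq6$ has one of these forms.
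\end{proof}

\end{document}
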